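\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\E}{{\rm E}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Int}{{\rm Int}}

\begin{document}

\title{On a problem of L.A. Shemetkov concerning\\ superradical formations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the hereditary saturated formations $\F$ of finite groups that are closed under products of $\F$-subnormal $\F$-subgroups. They correspond bijectively to certain directed graphs whose vertices are simple groups, the non-abelian vertices being marked by sets of outer automorphisms. This solves Problem 14.99(a) of the Kourovka Notebook for hereditary formations.
\end{abstract}

\section{Introduction}

Only finite groups are considered. The group $C_p$ of prime order $p$ counts as simple, and isomorphic simple groups are identified. By $S\wr T$ we mean the regular wreath product. An element is \emph{primary} if its order is a power of a prime, the identity included.

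Let $\F$ be a non-empty formation, that is, a class of groups closed under quotients and subdirect products. We write $G^{\F}$ for the smallest normal subgroup of $G$ with quotient in $\F$. The formation is \emph{hereditary} if it is closed under subgroups, and \emph{saturated} (equivalently, \emph{local}) if $G/\Phi(G)\in\F$ implies $G\in\F$. A subgroup $H$ of $G$ is \emph{$\F$-subnormal} if there is a chain $H=H_0<\dots<H_t=G$, $t\ge0$, in which each $H_{i-1}$ is a maximal subgroup of $H_i$ containing $H_i^{\F}$. One calls $\F$ \emph{superradical} if it is closed under normal subgroups and contains every group $G=AB$ whose factors $A$ and $B$ are $\F$-subnormal $\F$-subgroups.

Two problems of L.A. Shemetkov ask which formations inherit a classical theorem on nilpotent groups. The first concerns Baer's theorem that the hypercentre is the intersection of the maximal nilpotent subgroups. Skiba \cite{Sk} solved it for hereditary saturated formations. The second concerns Fitting's theorem that a product of two subnormal nilpotent subgroups is nilpotent. It was posed in 1999 \cite[Problem 14.99(a)]{Kou}:

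\smallskip
{\sl Find all superradical local formations.}
\smallskip

Semenchuk \cite{Sem} dealt with formations of soluble groups, and Semenchuk and Mokeeva \cite{SM} with the case in which the minimal non-$\F$-groups are soluble. Hereditary saturated formations in general were studied by Kamornikov and Tyutyanov \cite{KT1,KT2}, who described the possible minimal non-$\F$-groups with trivial Frattini subgroup and found new examples, and by Ballester-Bolinches, Kamornikov and Tyutyanov \cite{BKT}. Saturation is not automatic: part (b) of the same problem has a negative answer \cite{YK,YWK}.

We solve the second problem for all hereditary saturated formations, with no solubility hypothesis. The wording in \cite{Kou} also allows formations that are not hereditary, and these are not classified here.

To state the answer we need some notation. If $Y$ is a set of simple groups, then $\E(Y)$ is the class of groups with all composition factors in $Y$. For a non-abelian simple group $S$ and $\alpha\in\Out(S)$, let $S_\alpha$ be the preimage of $\langle\alpha\rangle$ in $\Aut(S)$.

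A normal section $V\neq1$ of $G$ has \emph{type $S$} if it is a direct power of the simple group $S$. If $S$ is abelian, put $\Lambda_G(V)=G/C_G(V)$. Otherwise let $\Lambda_G(V)$ be the permutation group induced by $G$ on the simple direct factors of $V$. For such a factor $S_1$, we denote the images of $N_G(S_1)$ in $\Aut(S_1)$ and $\Out(S_1)$ by $\Aut_G(S_1)$ and $\Out_G(S_1)$.

\medskip
{\bf Definition 1.} A \emph{marked graph} $\Gamma$ is a directed graph, with loops allowed, whose vertices are simple groups, together with a set $\Omega(S)$ of primary elements of $\Out(S)$ for each non-abelian vertex $S$. The set $\Omega(S)$ must contain $1$ and be closed under conjugation. We put $Y(S)=\{T\mid S\to T\}$.

The class $\F(\Gamma)$ consists of the groups $G$ in which every chief factor $V$, of type $S$ say, satisfies the following two conditions.

(F1) $S$ is a vertex and $\Lambda_G(V)\in\E(Y(S))$.

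(F2) If $S$ is non-abelian and $S_1$ is a simple direct factor of $V$, then every primary element of $\Out_G(S_1)$ lies in $\Omega(S)$.

\smallskip
Condition (F2) does not depend on how $S_1$ is identified with $S$.

In the other direction, a non-empty formation $\F$ has a marked graph $\Gamma(\F)$. Its vertices are the simple groups in $\F$, and, for primary $\alpha$,
$$S\to T\iff S\wr T\in\F,\qquad \alpha\in\Omega(S)\iff S_\alpha\in\F .$$

{\bf Definition 2.} A marked graph $\Gamma$ is \emph{admissible} if the following hold for every vertex $S$. The clauses that mention $\Omega(S)$ apply only to non-abelian $S$, and the assertion of an arrow includes the assertion that its ends are vertices.

(A1) If $S\to T$, then $S_0\to T_0$ for all simple sections $S_0$ of $S$ and $T_0$ of $T$.

(A2) If $p\in\pi(S)$, then $C_p\to S$, and $C_p\to C_q$ whenever $\Omega(S)$ has an element of prime order $q$.

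(A3) If $Q$ is a Sylow $q$-subgroup of $\Out(S)$, then $\Omega(S)\cap Q$ is a subgroup. It equals $Q$ if $S\to C_q$.

(A4) If $\alpha\in\Omega(S)$, then all subgroups of $S_\alpha$ lie in $\F(\Gamma)$.

\smallskip
We say that $\Gamma$ satisfies the \emph{factorization condition} if $S\to{\rm Soc}(X)$ whenever $S$ is a vertex and $X=AB\in\F(\Gamma)$ is an almost simple group with $A,B\in\E(Y(S))$.

\medskip
All these conditions concern only almost simple groups and their subgroups. For a finite graph they amount to a finite check.

\medskip
{\bf Theorem A.} {\sl A non-empty class $\F$ is a hereditary saturated superradical formation if and only if $\F=\F(\Gamma)$ for an admissible marked graph $\Gamma$ satisfying the factorization condition. This graph is unique, and equals $\Gamma(\F)$.}

\medskip
Most of this structure follows from a weaker hypothesis. Call a hereditary formation $\F$ \emph{weakly superradical} if it contains every group $G=AB$ in which $A$ is a normal $\F$-subgroup and $B$ is an $\F$-subnormal $\F$-subgroup.

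\medskip
{\bf Theorem B.} {\sl The maps $\Gamma\mapsto\F(\Gamma)$ and $\F\mapsto\Gamma(\F)$ are mutually inverse bijections between the admissible marked graphs and the non-empty hereditary saturated weakly superradical formations.}

\medskip
Both proofs use the following properties of $\F(\Gamma)$.

\medskip
{\bf Theorem C.} {\sl Let $\Gamma$ be an admissible marked graph and $\F=\F(\Gamma)$.}

(a) {\sl $\F$ is a hereditary saturated formation.}

(b) {\sl $\Gamma(\F)=\Gamma$.}

(c) {\sl $\F$ is weakly superradical. If $\Gamma$ satisfies the factorization condition, then $\F$ is superradical.}

\medskip
Directed graphs on the primes that record the action on chief factors go back to Hawkes \cite{Haw}; see \cite{MV} for their use in the theory of formations. The additional data here are the arrows at non-abelian vertices and the sets $\Omega(S)$.

Section 3 contains the proofs of the three theorems. The only consequence of the classification of finite simple groups that they use is the solubility of $\Out(S)$. In Section 4 we work out some families explicitly and show that neither kind of additional data can be omitted. Section 5 gives applications to local definitions, to triple factorizations and to the intersection of the $\F$-maximal subgroups. Other notation follows \cite{BE,DH,Hup}.

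\section{Preliminaries}

A simple section of a group is a section of one of its composition factors. So if $Y$ is closed under simple sections, then $\E(Y)$ is closed under sections and extensions.

Let $\F$ be a non-empty saturated formation, and let $\pi(\F)$ be the set of primes dividing the orders of its members. The \emph{canonical local definition} of $\F$ \cite[Chapter IV, Sections 3 and 4]{DH} assigns to each $p\in\pi(\F)$ a non-empty formation $F(p)\subseteq\F$, which contains every extension of a $p$-group by an $F(p)$-group. For a $\pi(\F)$-group $G$ the following are equivalent:

(i) $G\in\F$;

(ii) $G/C_G(V)\in F(p)$ for all chief factors $V$ and all $p\in\pi(V)$;

(iii) $G/O_{p',p}(G)\in F(p)$ for all $p\in\pi(G)$.

\noindent
Recall that $O_{p',p}(G)$ is the intersection of the centralizers of the chief factors of order divisible by $p$. The first lemma is immediate from these facts.

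\medskip
{\bf Lemma 2.1.} {\sl Let $\F$ be a saturated formation and $p\in\pi(\F)$.}

(1) {\sl If $G\in\F$ and $O_{p'}(G)=1$, then $G\in F(p)$.}

(2) {\sl If $N$ is a minimal normal $p$-subgroup of $G$ with $G/N\in\F$ and $G/C_G(N)\in F(p)$, then $G\in\F$.}

(3) {\sl $C_p\wr H\in\F$ if and only if $H\in F(p)$.}

\medskip
A standard reduction removes $\F$-subnormality from the definitions.

\medskip
{\bf Lemma 2.2.} {\sl A non-empty hereditary formation $\F$ is superradical if and only if
$$G=AB,\quad A,B\in\F,\quad G^{\F}\le A\cap B\quad\Longrightarrow\quad G\in\F.\eqno(*)$$
It is weakly superradical if and only if $(*)$ holds whenever $A$ is normal in $G$.}

{\bf Proof.} Every subgroup containing $G^{\F}$ is $\F$-subnormal in $G$. If $H$ is $\F$-subnormal in $G$ and $M\le G$, then $H\cap M$ is $\F$-subnormal in $M$ \cite[Lemma 6.1.7]{BE}. The first fact gives necessity in both statements.

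Assume $(*)$, and let $G=AB\notin\F$ be of least order with $A$ and $B$ $\F$-subnormal $\F$-subgroups. Then $A$ and $B$ lie in maximal subgroups $M$ and $M'$ containing $G^{\F}$. By minimality, $M=A(B\cap M)$ and $M'=(A\cap M')B$ belong to $\F$. Now $G=MM'$ contradicts $(*)$.

In the weak case $A$ is normal and $G/A\in\F$, so $G^{\F}\le A$. We obtain $M'\in\F$ as before and apply $(*)$ to $G=AM'$.

\medskip
In particular, a hereditary superradical formation is weakly superradical.

The next lemma is a variant of a known fact about transitive subgroups of wreath products in product action \cite{PS}. We include a proof.

\medskip
{\bf Lemma 2.3.} {\sl Let $T$ be a non-abelian composition factor of $G=AB$. Then $G$ has an almost simple section $X=A_1B_1$ with socle $T$, where $A_1$ and $B_1$ are isomorphic to sections of $A$ and $B$ respectively.}

{\bf Proof.} Passing to a quotient, we may suppose that $T=T_1$ is a direct factor of a minimal normal subgroup $N$. We have
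$$AN\cap BN=(A\cap BN)(B\cap AN)=(A\cap BN)N=(B\cap AN)N.$$
Replacing $G$ by this subgroup, we may suppose that $G=AB=AN=BN$, although $N$ need no longer be minimal normal.

Let $\theta:N_G(T_1)\to\Aut(T_1)$ be the natural map. Let $X$, $A_1$ and $B_1$ be the images of $N_G(T_1)$, $N_A(T_1)$ and $N_B(T_1)$. Then $X=A_1T$.

Let $T_1,\dots,T_m$ be the conjugates of $T_1$, and write $T_i^g=T_{ig}$. Choose $a_i\in A$ and $b_i\in B$ with $T_1^{a_i}=T_1^{b_i}=T_i$. For $g\in G$ consider the double cosets
$$d_i(g)=A_1\,\theta(a_i\,g\,b_{ig}^{-1})\,B_1\qquad(1\le i\le m).$$
If $a\in A$ and $b\in B$, then
$$a_i\,agb\,b_{iagb}^{-1}=(a_i\,a\,a_{ia}^{-1})\,(a_{ia}\,g\,b_{iag}^{-1})\,(b_{iag}\,b\,b_{iagb}^{-1}),$$
so $d_i(agb)=d_{ia}(g)$. As $G=AB$, the set $D(g)=\{d_1(g),\dots,d_m(g)\}$ is independent of $g$.

Now take $g=t_1\cdots t_m$ with $t_i\in T_i$. The element $\theta(a_igb_i^{-1})$ depends only on $t_i$, and it runs through a coset of $T$ as $t_i$ runs through $T_i$. Since $X=A_1T$, every double coset $C=A_1xB_1$ meets every coset of $T$ in $X$. Hence $g$ can be chosen with $D(g)=\{C\}$. So there is only one double coset, and $X=A_1B_1$.

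\medskip
We call $H$ a \emph{Frattini extension} of the simple group $T$ if $H/\Phi(H)\simeq T$. For $T=C_q$ this means that $H$ is a non-trivial cyclic $q$-group.

\medskip
{\bf Lemma 2.4.} (1) {\sl If $H$ is a Frattini extension of $T$, then so is every non-trivial quotient of $H$. Each composition factor of $H$ is $T$ or $C_q$ with $q\in\pi(T)$.}

(2) {\sl If $H\ne1$ and no proper normal subgroup of $H$ has a proper supplement, then $H$ is a Frattini extension of a simple group.}

(3) {\sl If $T$ is a simple section of $G/N$, then some subgroup $H$ of $G$ with $H\not\le N$ is a Frattini extension of $T$.}

{\bf Proof.} In (1) and (2), every proper normal subgroup of $H$ lies in $\Phi(H)$. Both statements follow, since $\Phi(H)$ is nilpotent and $\pi(H)=\pi(H/\Phi(H))$. For (3), write $T\simeq K/M$ with $N\le M$, and take a minimal supplement $H$ of $M$ in $K$.

\medskip
For a non-empty finite $H$-set $\Delta$ we write $X\wr_\Delta H=X^\Delta\rtimes H$. We need two standard embeddings. The first is due to Kaloujnine and Krasner \cite[I, Satz 15.9]{Hup}; for the second see \cite{GK} or \cite[Section 1.1]{BE}.

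\medskip
{\bf Lemma 2.5.} (1) {\sl If $N$ is normal in $G$, then $G$ embeds in $N\wr(G/N)$.}

(2) {\sl Let $V$ be a minimal normal subgroup of $G$ with $C_G(V)=1$. Let $\Delta$ be the set of its simple direct factors, $S\in\Delta$, $X=\Aut_G(S)$ and $\Lambda=\Lambda_G(V)$. Then $G$ embeds in $X\wr_\Delta\Lambda$ in such a way that $V=S^\Delta$ and $X^\Delta G=X\wr_\Delta\Lambda$.}

\medskip
In an admissible graph, (A1) and (A2) show that the vertex set and all the sets $Y(S)$ are closed under simple sections. They also show that $Y(S)\subseteq Y(R)$ when $R$ is a simple section of $S$, and that every abelian vertex has a loop.

\medskip
{\bf Lemma 2.6.} {\sl Let $\Gamma$ be admissible, $G\in\F(\Gamma)$, and let $V$ be any normal section of $G$ of type $S$. Then {\rm (F1)} and {\rm (F2)} hold for $V$. Moreover, $G/C_G(V)\in\E(Y(C_p))$ for every $p\in\pi(S)$.}

{\bf Proof.} If $S=C_p$, then $G/C_G(V)$ is an extension of a $p$-group by a subdirect product of the groups $\Lambda_G(U)$, where $U$ runs through the factors of a $G$-chief series of $V$. Since $C_p\to C_p$, the assertions follow.

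If $S$ is non-abelian, then $V$ is a direct product of chief factors of $G$, which gives (F1) and (F2). As $\Out(S)$ is soluble, a composition factor of $G/C_G(V)$ is $S$, or a composition factor of $\Lambda_G(V)$, or a group $C_q$ with $q$ dividing some $|\Out_G(S_i)|$. In the last case $\Omega(S)$ has an element of order $q$. All these groups lie in $Y(C_p)$ by (A1) and (A2).

\section{Proofs of Theorems A, B and C}

{\bf Proof of Theorem C.} (a) Conditions (F1) and (F2) are preserved by $G$-isomorphisms of chief factors. So $\F$ is a formation by the Jordan--H\"older theorem.

Suppose that $G/\Phi(G)\in\F$, and let $V$ be a chief $p$-factor of $G$ below $\Phi(G)$. Then $p$ divides $|G/\Phi(G)|$, so $C_p$ is a vertex. We have $O_{p',p}(G/\Phi(G))=O_{p',p}(G)/\Phi(G)$ \cite[VI, 6.3]{Hup}. Applying Lemma 2.6 to the chief factors of $G/\Phi(G)$, we get $G/O_{p',p}(G)\in\E(Y(C_p))$. Since $\Lambda_G(V)$ is a quotient of this group, $V$ satisfies (F1). Thus $\F$ is saturated.

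Next let $H\le G\in\F$, and let $U$ be a chief factor of $H$ of type $R$. Up to $H$-isomorphism, $U$ lies between $H\cap K$ and $H\cap L$ for a chief factor $V=L/K$ of $G$, of type $S$ say. Hence $R$ is a vertex and $Y(S)\subseteq Y(R)$. If $R=C_p$, then $\Lambda_H(U)$ is a section of $G/C_G(V)$, and (F1) follows from Lemma 2.6.

Let $R$ be non-abelian. Factoring out $C_G(V)$, we may suppose that $V=S_1\times\dots\times S_n$ is a normal subgroup with $C_G(V)=1$, and that $U$ lies below $D=H\cap V$. Put $H_0=\bigcap_iN_H(S_i)$. Then $H_0/D$ is soluble, and $H/H_0$ embeds in $\Lambda_G(V)$.

If $h\in H_0$ is primary, it induces on each $S_i$ an outer automorphism $\alpha_i\in\Omega(S)$. So $D\langle h\rangle$ is a subdirect product of subgroups of the groups $S_{\alpha_i}$, and $D\langle h\rangle\in\F$ by (A4). By Lemma 2.6,
$$\text{$U$ satisfies (F1) and (F2) in $D\langle h\rangle$ for every primary $h\in H_0$.}\eqno(**)$$

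Let bars denote images in $\Lambda_H(U)$. Taking $h=1$ in $(**)$ gives $\overline D\in\E(Y(R))$. If a prime $q$ divides $|\overline{H_0}|$, choose a $q$-element $h\in H_0$ with $\overline h\neq1$; then $(**)$ gives $C_q\in Y(R)$. Hence the soluble group $\overline{H_0}/\overline D$ lies in $\E(Y(R))$. So does $\overline H/\overline{H_0}$, which is a section of $\Lambda_G(V)$. Thus $U$ satisfies (F1) in $H$.

Let $R_1$ be a simple direct factor of $U$, and let $\beta$ be a $q$-element of $\Out_H(R_1)$. It is induced by a $q$-element $h\in N_H(R_1)$. If $h\in H_0$, then $\beta\in\Omega(R)$ by $(**)$. Otherwise $q$ divides $|\Lambda_G(V)|$, so $C_q\in Y(S)\subseteq Y(R)$, and $\beta\in\Omega(R)$ by (A3). Thus (F2) holds as well, and $\F$ is hereditary.

\smallskip
(b) The simple groups in $\F$ are exactly the vertices. For a non-abelian vertex $S$ and a primary $\alpha\in\Out(S)$, (F2) and (A4) show that $S_\alpha\in\F$ if and only if $\alpha\in\Omega(S)$.

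Let $V$ be the base group of $G=S\wr T$. Then $\Lambda_G(V)\simeq T$, so $G\in\F$ implies $S\to T$ by Lemma 2.6. Conversely, let $S\to T$. For a chief factor $U$ below $V$, the group $\Lambda_G(U)$ is trivial or isomorphic to $T$. Also $\Lambda_G(G/V)=1$, and all the groups occurring in (F2) are trivial. Hence $G\in\F$.

\smallskip
(c) Let $G=AB$ be a counterexample to $(*)$ of least order, where either $A$ is required to be normal or $\Gamma$ satisfies the factorization condition. Let $V\le G^{\F}$ be a minimal normal subgroup of $G$, of type $S$. Then $G/V\in\F$ by minimality, so it is enough to check (F1) and (F2) for $V$. By Lemma 2.6, they hold for $V$ in $A$ and in $B$.

The group $\Lambda=\Lambda_G(V)$ is a quotient of $G/V$, and so lies in $\F$. It is the product of $\Lambda_A(V)$ and $\Lambda_B(V)$, both of which lie in $\E(Y(S))$. If $A$ is normal, this gives $\Lambda\in\E(Y(S))$.

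Otherwise let $T$ be a composition factor of $\Lambda$. If $T=C_q$, then $q$ divides the order of one of the two factors, so $T\in Y(S)$. If $T$ is non-abelian, Lemma 2.3 and (a) give an almost simple group $X=A_1B_1\in\F$ with socle $T$ and $A_1,B_1\in\E(Y(S))$. Then $T\in Y(S)$ by the factorization condition. So (F1) holds in either case.

Now let $S$ be non-abelian, let $S_1$ be a simple direct factor of $V$, and let $\beta\in\Out_G(S_1)$ be induced by a $q$-element $g$. If $q$ divides $|\Lambda|$, then $S\to C_q$, and $\beta\in\Omega(S)$ by (A3).

Suppose that $q$ does not divide $|\Lambda|$. There is a Sylow $q$-subgroup $Q=Q_AQ_B$ of $G$ with $Q_A\le A$ and $Q_B\le B$ \cite[VI, 4.6]{Hup}. After conjugating the pair $(g,S_1)$, we may suppose that $g\in Q$. The whole of $Q$ normalizes $S_1$. The images of $Q_A$ and $Q_B$ in $\Out(S_1)$ lie in $\Omega(S)$ and in a common Sylow $q$-subgroup. Hence $\beta\in\Omega(S)$ by (A3). This proves (F2), so $G\in\F$, a contradiction.

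\bigskip
{\bf Proof of Theorem B.} Let $\F$ be a non-empty hereditary saturated weakly superradical formation, and put $\Gamma=\Gamma(\F)$. By Theorem C, it remains to show that $\Gamma$ is admissible and that $\F=\F(\Gamma)$.

If $G=AB$ with $A$ and $B$ normal $\F$-subgroups, then $G^{\F}\le A\cap B$, so $G\in\F$ by Lemma 2.2. Thus $\F$ is a Fitting class. In particular, a subgroup generated by subnormal $\F$-subgroups lies in $\F$.

For a vertex $S$ put
$$\W(S)=\{H\mid S\wr H\in\F\}\subseteq\F .$$
The first step is a permutation analogue of the tensor product argument familiar from the theory of Fitting formations; compare \cite{BC}.

\smallskip
(1) {\sl If $S\wr_\Delta H\in\F$ for one faithful $H$-set $\Delta$, then this holds for every $H$-set. Hence $\W(S)$ is closed under sections, and {\rm (A1)} holds.}

Call an $H$-set $\Delta$ \emph{good} if $S\wr_\Delta H\in\F$. A disjoint union of good sets is good, because $\F$ is closed under subdirect products. Invariant subsets and equivariant images of good sets are good, because $\F$ is hereditary.

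Let $\Delta$ and $\Delta'$ be good, and put $K=S^{\Delta\times\Delta'}$. The group $K\rtimes(H\times H)$ is the product of its normal subgroups $K\rtimes(H\times1)$ and $K\rtimes(1\times H)$. These lie in $\F$, since $\Delta\times\Delta'$ is a disjoint union of copies of $\Delta$ for $H\times 1$, and of $\Delta'$ for $1\times H$. So $K\rtimes(H\times H)\in\F$. Restricting to the diagonal subgroup of $H\times H$, we see that $\Delta\times\Delta'$ is good.

If $\Delta$ is faithful, then its Cartesian power $\Delta^{|\Delta|}$ has a regular orbit. Every transitive $H$-set is an image of that orbit, and the first assertion follows.

A faithful $H$-set is faithful for each subgroup of $H$, and $S\wr(H/N)$ is a quotient of $S\wr_{H/N}H$. So $\W(S)$ is closed under sections. Finally, if $S_0$ is a section of $S$, then $S_0\wr T_0$ is a section of $S\wr T_0$. This gives (A1).

\smallskip
(2) {\sl Let $H=AB\in\F$ with $A,B\in\W(S)$. If $A$ is normal in $H$, or if $\F$ is superradical, then $H\in\W(S)$.}

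Let $K$ be the base group of $S\wr H$. Then $(S\wr H)^{\F}\le K$, and $KA,KB\in\F$ by (1). Apply Lemma 2.2.

\smallskip
(3) {\sl $\W(S)=\F\cap\E(Y(S))$. In particular, $F(p)=\F\cap\E(Y(C_p))$ for all $p\in\pi(\F)$.}

The inclusion $\subseteq$ follows from (1). Let $H$ be a group of least order in $\F\cap\E(Y(S))$ but not in $\W(S)$. It is neither trivial nor simple, and all its proper sections lie in $\W(S)$.

By (1) and (2), $\W(S)$ is closed under subdirect products. So $H$ has a unique minimal normal subgroup $V$. By (2), $V$ has no proper supplement. Hence $V\le\Phi(H)$, and $V$ is a $q$-group for some prime $q$.

Now $O_{q'}(H)=1$, so $H\in F(q)$ by Lemma 2.1(1). Therefore $V\wr(H/V)\in F(q)\subseteq\F$. The base group and the top group of this wreath product both lie in $\W(S)$, so the whole group does by (2). It contains a copy of $H$ by Lemma 2.5(1), a contradiction.

The second assertion follows from Lemma 2.1(3).

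\smallskip
(4) {\sl Conditions {\rm (A2)} and {\rm (A3)} hold.}

Let $p\in\pi(S)$. By Lemma 2.1(1), $F(p)$ contains $S$, and it contains $S_\alpha$ if $S$ is non-abelian and $\alpha\in\Omega(S)$. So (A2) follows from (3).

Let $Q$ be a Sylow $q$-subgroup of $\Out(S)$, and let $\alpha,\beta\in\Omega(S)\cap Q$. Then $S_\alpha$ and $S_\beta$ are subnormal $\F$-subgroups of the preimage of $Q$ in $\Aut(S)$. Their join lies in $\F$ and contains $S_{\alpha\beta}$. Hence $\alpha\beta\in\Omega(S)$.

If $S\to C_q$ and $\alpha\in Q$, then $\langle\alpha\rangle\in\W(S)$ by (3). As $S_\alpha$ embeds in $S\wr\langle\alpha\rangle$, we get $\alpha\in\Omega(S)$.

\smallskip
(5) {\sl Let $V$ be a minimal normal subgroup of a group $G$ with $C_G(V)=1$, and let $S$ be a simple direct factor of $V$. Suppose that $X=\Aut_G(S)\in\F$ and that $G/V$ is a Frattini extension of a simple group $T\in\F$. Then $G\in\F$ if and only if $\Lambda=\Lambda_G(V)\in\W(S)$.}

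Embed $G$ in $P=X\wr_\Delta\Lambda$ as in Lemma 2.5(2), and put $O=X/S$. We first show that $\overline P=P/V\simeq O\wr_\Delta\Lambda$ lies in $\F$.

The group $O$ is a soluble section of $G/V$, and $\Lambda$ is a quotient of $G/V$. By Lemma 2.4(1), every composition factor of $\overline P$ is a section of $T$. So (A1) and (A2) give
$$\overline P\in\E(Y(C_q))\quad\text{for all }q\in\pi(T).$$
Since $\F$ is saturated, $\Lambda\in\F$, and hence $N=\overline P^{\,\F}\le O^\Delta$. Suppose that $N\ne1$, and let $N/M$ be a chief factor of $\overline P$. It is an abelian $q$-group with $q\in\pi(T)$. The group induced on it is a quotient of $\overline P/N$, so it lies in $\F\cap\E(Y(C_q))=F(q)$. By Lemma 2.1(2), $\overline P/M\in\F$, which is impossible. Thus $P^{\F}\le V$.

Now
$$P=X^\Delta\,G=X^\Delta\,(S\wr_\Delta\Lambda).$$
All these factors contain $V$, and $X^\Delta$ is a normal $\F$-subgroup of $P$. By Lemma 2.2 and heredity, each of the conditions $G\in\F$ and $S\wr_\Delta\Lambda\in\F$ is equivalent to $P\in\F$. Since $\Delta$ is a faithful $\Lambda$-set, (1) completes the proof of (5).

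\smallskip
(6) {\sl $\F\subseteq\F(\Gamma)$, and $\Gamma$ is admissible.}

Let $V$ be a chief factor of type $S$ of a group $G\in\F$. We may suppose that $V$ is a minimal normal subgroup. By heredity, $S$ is a vertex and (F2) holds. If $S=C_p$, then $\Lambda_G(V)\in F(p)$, and (F1) follows from (3).

Let $S$ be non-abelian, and let $T$ be a composition factor of $\Lambda_G(V)$. By Lemma 2.4(3), there is a Frattini extension $H\le G$ of $T$ which permutes the simple direct factors of $V$ non-trivially. Let $V_1$ be the product of the factors in a non-trivial $H$-orbit, and put
$$G_1=V_1H/C_{V_1H}(V_1)\in\F .$$
Identify $V_1$ with its image, a minimal normal subgroup of $G_1$ with trivial centralizer. Both $G_1/V_1$ and $\Lambda_{G_1}(V_1)$ are non-trivial quotients of $H$, and so are Frattini extensions of $T$. By (5), $\Lambda_{G_1}(V_1)\in\W(S)$. Hence $S\to T$, and (F1) holds.

This proves the inclusion. Since $\F$ is hereditary, (A4) follows from it.

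\smallskip
(7) {\sl $\F(\Gamma)\subseteq\F$.}

Let $G$ be a group of least order in $\F(\Gamma)\setminus\F$. By (6) and Theorem C(a), all its proper sections lie in $\F$. So $V=G^{\F}$ is its unique minimal normal subgroup. Let $S$ be the type of $V$. Then $S\in\F$, so $V\ne G$, and
$$\Lambda_G(V)\in\F\cap\E(Y(S))=\W(S).$$
If $S=C_p$, then $G\in\F$ by Lemma 2.1. Hence $S$ is non-abelian and $C_G(V)=1$.

By Lemma 2.2, no proper normal subgroup of $G/V$ has a proper supplement. By Lemma 2.4(2), $G/V$ is a Frattini extension of a simple group $T$, and $T\in\F$.

If $V$ is simple, then $G/V$ is soluble, and so is generated by a primary element $\alpha\in\Out(S)$. By (F2), $\alpha\in\Omega(S)$, that is, $G\simeq S_\alpha\in\F$. If $V$ is not simple, then $\Aut_G(S)$ is a proper section of $G$, and $G\in\F$ by (5). Both cases contradict the choice of $G$, and the theorem follows.

\bigskip
{\bf Proof of Theorem A.} Sufficiency and uniqueness are contained in Theorem C.

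Let $\F$ be a non-empty hereditary saturated superradical formation. By Theorem B, $\Gamma=\Gamma(\F)$ is admissible and $\F=\F(\Gamma)$. Let $X=AB\in\F$ be almost simple with $A,B\in\E(Y(S))$. Step (3) above gives $A,B\in\W(S)$, and step (2) then gives $X\in\W(S)$. Hence $S\to{\rm Soc}(X)$, as required.

\section{Some classes of superradical formations}

{\bf Soluble formations.} If all vertices are abelian, admissibility says only that every vertex has a loop, and the factorization condition is empty. So Theorem A contains the known description of the soluble case (see \cite{Sem}): one chooses a set of primes and an arbitrary reflexive relation on it.

\medskip
{\bf Minimal simple groups.} A non-abelian simple group is \emph{minimal} if all its proper subgroups are soluble. By Thompson \cite{Th}, these groups are $L_2(2^r)$ with $r$ prime, $L_2(3^r)$ and $Sz(2^r)$ with $r$ an odd prime, $L_2(p)$ with $p>3$ prime and $p\equiv\pm2\pmod 5$, and $L_3(3)$.

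Call such a vertex $T$ \emph{exceptional} if it is a Suzuki group, or if $T=L_2(p)$ with $p\equiv13$ or $17\pmod{20}$ and $\Omega(T)=\{1\}$.

\medskip
{\bf Proposition 4.1.} {\sl Suppose that all non-abelian vertices of $\Gamma$ are minimal simple groups. Then $\Gamma$ is admissible if and only if it satisfies {\rm (A1)--(A3)}. In that case the factorization condition is equivalent to the following: if $T$ is a non-abelian vertex that is not exceptional, and $S\to C_q$ for all $q\in\pi(T)$, then $S\to T$.}

{\bf Proof.} Assume (A1)--(A3), and let $H\le S_\alpha$ with $\alpha\in\Omega(S)$. The chief factors of $H$ above $H\cap S$ are central, and their types are vertices by (A2) and (A3). If $S\le H$, then the remaining chief factor $S$ satisfies (F1), and it satisfies (F2) by (A3). Otherwise the remaining chief factors are $p$-groups with $p\in\pi(S)$. They satisfy (F1) because $S_\alpha\in\E(Y(C_p))$. So (A4) holds.

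Let $X=AB\in\F(\Gamma)$ be almost simple with socle $T$, and let $A,B\in\E(Y(S))$. Then $S\to C_q$ for all $q\in\pi(T)$. If $T$ is exceptional, then either $T$ is a Suzuki group, or $X=T=L_2(p)$ with $p\equiv13$ or $17\pmod{20}$. In every factorization of such a group, one factor contains the socle \cite{LPS}. So $S\to T$ holds automatically in this case. Hence the stated condition implies the factorization condition.

Conversely, let $T$ be a non-abelian vertex that is not exceptional. Put $X=PGL_2(p)$ if $T=L_2(p)$ with $p\equiv13$ or $17\pmod{20}$, and $X=T$ otherwise. Then $X\in\F(\Gamma)$ and $\pi(X)=\pi(T)$. Moreover, $X$ is the product of two soluble subgroups, namely the stabilizer of a projective point and the normalizer of a Singer subgroup. The factorization condition for $X$ gives the stated condition for $T$.

\medskip
{\bf Corollary 4.2.} {\sl There are exactly twelve hereditary saturated superradical formations whose simple members are $C_2$, $C_3$, $C_5$ and the alternating group ${\rm Alt}(5)$. Exactly one further hereditary saturated formation with these simple members is weakly superradical.}

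{\bf Proof.} Put $S={\rm Alt}(5)$. By (A1) and (A2), all arrows leaving an abelian vertex are present. The set $Y(S)$ is either a subset of $\{C_2,C_3,C_5\}$ or the set of all four vertices. For the four choices with $C_2\notin Y(S)$, the set $\Omega(S)$ may be $\{1\}$ or $\Out(S)$. For the other five it must be $\Out(S)$. This gives thirteen admissible graphs. Only the one with $Y(S)=\{C_2,C_3,C_5\}$ fails the factorization condition.

\medskip
So the arrows do not determine the sets $\Omega(S)$, and admissibility does not imply the factorization condition. The next result shows that the arrows between non-abelian vertices are not determined by the remaining data.

\medskip
{\bf Corollary 4.3.} {\sl For every binary relation $\rho$ on the odd primes there is a hereditary saturated superradical formation $\F_\rho$, containing all soluble groups, such that
$$Sz(2^r)\wr Sz(2^s)\in\F_\rho\iff(r,s)\in\rho .$$
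These $2^{\aleph_0}$ formations have the same almost simple members and the same sets $Y(C_p)$.}

{\bf Proof.} Take as vertices all groups $C_p$ and all groups $Sz(2^r)$ with $r$ an odd prime. Include every arrow with at least one abelian end, and join the Suzuki groups according to $\rho$. For $S=Sz(2^r)$ put $\Omega(S)=\Out(S)\simeq C_r$. Now apply Proposition 4.1 and Theorem C.

\section{Further applications}

{\bf Local definitions.} Every formation is said to be $0$-multiply local. A formation is \emph{$n$-multiply local} if it has a local definition whose non-empty values are $(n-1)$-multiply local. It is \emph{totally local} if this holds for every $n$.

\medskip
{\bf Theorem 5.1.} {\sl Let $\F$ be a non-empty hereditary saturated weakly superradical formation, and let $p\in\pi(\F)$. An $\F$-group belongs to $F(p)$ if and only if all its composition factors do. Moreover, $\F$ is totally local.}

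{\bf Proof.} The first assertion is step (3) in the proof of Theorem B. The class $\E(Y(C_p))$ is a hereditary saturated formation, and it satisfies $(*)$ because it is closed under extensions. Condition $(*)$ for normal $A$ passes to intersections of formations. So $F(p)=\F\cap\E(Y(C_p))$ is again hereditary, saturated and weakly superradical. Induction on $n$ now shows that every such formation is $n$-multiply local.

\medskip
{\bf Triple factorizations.} Kegel \cite{Ke} proved that a group $G=AB=BC=CA$ is nilpotent if $A$, $B$ and $C$ are. A formation for which the corresponding statement holds is said to have the \emph{Kegel property}.

\medskip
{\bf Corollary 5.2.} {\sl Every non-empty hereditary saturated formation $\F$ with the Kegel property equals $\F(\Gamma)$ for an admissible marked graph $\Gamma$ satisfying the factorization condition.}

{\bf Proof.} Let $G=AB$ be as in $(*)$, and let $C$ be a minimal supplement of $G^{\F}$ in $G$. Then $C\in\F$ by saturation, and $G=AC=BC$. So $G\in\F$. Thus $\F$ is superradical, and Theorem A applies.

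\medskip
By the classification of finite simple groups, there are only finitely many simple $\pi$-groups when $\pi$ is finite. They carry only finitely many marked graphs, which gives the following.

\medskip
{\bf Corollary 5.3.} {\sl For a finite set $\pi$ of primes, only finitely many hereditary saturated formations of $\pi$-groups are superradical or have the Kegel property.}

\medskip
{\bf The intersection of the $\F$-maximal subgroups.} As in \cite{Sk}, let $\Int_{\F}(G)$ be the intersection of the subgroups of $G$ that are maximal among its $\F$-subgroups. It was described in terms of local definitions by Beidleman and Heineken \cite{BH} for soluble $G$, and by Murashka and Kuptsova \cite{MK} in general. For the formations of Theorem B, it can be read from the graph.

\medskip
{\bf Theorem 5.4.} {\sl Let $\Gamma$ be admissible and $\F=\F(\Gamma)$. A normal subgroup $N$ of $G$ lies in $\Int_{\F}(G)$ if and only if every chief factor $V$ of $G$ below $N$, of type $S$ say, has the following properties.}

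(1) {\sl $S$ is a vertex, and $S\to T$ for every vertex $T$ that is a section of $\Lambda_G(V)$.}

(2) {\sl If $S$ is non-abelian, $S_1$ is a simple direct factor of $V$ and $C_q$ is a vertex, then $\Omega(S)$ contains all $q$-elements of $\Out_G(S_1)$.}

{\bf Proof.} Since $\F$ is hereditary, $N\le\Int_{\F}(G)$ if and only if $NH\in\F$ for every $\F$-subgroup $H$ of $G$.

Assume (1) and (2), and let $H\in\F$. Then $NH/N\in\F$, and all simple sections of $NH$ are vertices. Refine a $G$-chief series of $N$ to an $NH$-chief series. If $U$ is one of the resulting factors inside $V$, then $U$ has the same type as $V$, and $\Lambda_{NH}(U)$ is a section of $\Lambda_G(V)$. In the non-abelian case the simple direct factors of $U$ are among those of $V$. So $U$ satisfies (F1) and (F2), and $NH\in\F$.

Conversely, let $N\le\Int_{\F}(G)$. Then $N\in\F$, so $S$ is a vertex. Let $T$ be as in (1). By Lemma 2.4(3), some Frattini extension $H\le G$ of $T$ has non-trivial image in $\Lambda_G(V)$. Then $H\in\F$, so $NH\in\F$, and $T$ is a section of $\Lambda_{NH}(V)$. Lemma 2.6 gives $S\to T$. For (2), apply Lemma 2.6 to $N\langle g\rangle\in\F$, where $g$ is any $q$-element of $N_G(S_1)$.

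\end{document}
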